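\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}^{n-1}}
\newcommand\A{\mathbf{A}}
\newcommand\LL{\mathcal{L}}
\newcommand\KK{\mathcal{K}}
\newcommand\EE{\mathcal{E}}
\newcommand\QQ{\mathcal{Q}}
\newcommand\TT{\mathcal{T}}
\newcommand\YY{\mathcal{Y}}
\newcommand\FF{\mathcal{F}}
\newcommand\one{\mathbf{1}}
\newcommand\str[1]{\|#1\|_{\mathrm{Str}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Strichartz estimates without positivity]{Strichartz estimates in critical electromagnetic fields without positivity: the sharp range for every self-adjoint realization}
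\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia and Zhang proved Strichartz estimates for the Friedrichs realization of a scaling-critical electromagnetic Schr\"odinger operator in dimensions $n\geq3$, assuming that the magnetic potential is transversal and that the angular operator is strictly positive. We remove both assumptions and treat every self-adjoint realization, including those that are unbounded from below. On the continuous subspace, the global $L^q_tL^p_x$ estimates hold exactly when $p$ lies below a threshold. The threshold is always larger than $2$ and is read off from the boundary condition at the origin. At the threshold, a weak type estimate holds exactly when the leading singularity contains no logarithm. The proof rests on a principle that needs neither homogeneity nor a lower bound: for potentials of critical size, Bernstein inequalities imply Strichartz estimates.
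\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{125mm}
{\small {\bf Key Words:} Strichartz estimates, singular electromagnetic potentials, self-adjoint extensions, Carleman estimates.}\\
{\small {\bf AMS Classification:} 35Q41, 42B37, 47B25.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and main results}

\subsection{The setting and motivation}
Let $n\geq3$, $r=|x|$, $\hat x=x/|x|$ and $\kappa=(n-2)/2$. This paper concerns the operator
\begin{equation}\label{LAa}
\LL_{\A,a}=\Big(i\nabla+\frac{\A(\hat x)}{|x|}\Big)^2+\frac{a(\hat x)}{|x|^2},
\qquad \A\in W^{1,\infty}(\Sp;\R^n),\quad a\in L^\infty(\Sp;\R).
\end{equation}
Split $\A=\A_r\hat x+\A_\perp$ into its radial and tangential parts. Write $\nabla_S$, $\Delta_S$ for the gradient and the Laplacian of the sphere, and put
\[
P=(i\nabla_S+\A_\perp)^2+a+\kappa^2\quad\text{on }L^2(\Sp).
\]
A \emph{realization} of $\LL_{\A,a}$ is a self-adjoint extension in $L^2(\R^n)$ of its restriction to $C_c^\infty(\R^n\setminus\{0\})$.

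For $\A=0$ and $P>0$, Strichartz estimates go back to Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST1,BPST2}; see \cite{BM,ZZ} for the double endpoint. Magnetic potentials of almost critical decay were treated in \cite{DFVV,EGS}, and time decay for special cases of \eqref{LAa} and its planar analogue in \cite{FFFP}. Jia and Zhang \cite[Theorems 1.1 and 1.2]{JZ} reached the critical magnetic case in all dimensions $n\geq3$. They proved the Strichartz estimates, apart from the double endpoint, for the Friedrichs realization when
\begin{equation}\label{JZhyp}
\A\text{ and }a\text{ are smooth},\qquad \A_r=0,\qquad P>0.
\end{equation}

Positivity excludes basic examples, such as a constant $a<-\kappa^2$, or a dipole $a(\hat x)=d\cdot\hat x$ with $|d|$ large. In these examples the particle falls to the center \cite{Case}. Every realization is unbounded from below, none is distinguished, and there is no heat semigroup. We determine which Strichartz estimates hold, with no restriction on the coefficients in \eqref{LAa} or on the realization.

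\subsection{Main results}
For $s\geq0$ let
\[
\Lambda_s=\{(q,p):\ 2\leq q\leq\infty,\ 2\leq p<\infty,\ 2/q+n/p=n/2-s\}.
\]
Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $\KK$ be the space of solutions of $\LL_{\A,a}e=0$ on $\R^n\setminus\{0\}$ that are finite sums
\begin{equation}\label{quasi}
e=\sum_{\zeta,k}r^{\zeta-\kappa}(\log r)^k\psi_{\zeta,k}(\hat x),\qquad \zeta\in\mathbb C,\quad k\geq0,\quad \psi_{\zeta,k}\in H^2(\Sp).
\end{equation}
The numbers $\zeta$ that occur are the \emph{exponents} of $e$. They are \emph{roots}, meaning that
\[
P(\zeta)=P-(\zeta-i\A_r)^2:H^2(\Sp)\to L^2(\Sp)
\]
is not invertible. Each vertical strip contains finitely many roots (Section \ref{sec:origin}). If $\A_r=0$, the roots are $\pm\sqrt\mu$, where $\mu$ runs over the eigenvalues of $P$.

For a realization $H$, let $\KK_H=\{e\in\KK:\chi(r)e\in D(H)\}$ be the space of solutions that satisfy its boundary condition, and set
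\[
\nu_H=\min\{\re\zeta:\ \zeta\text{ is an exponent of some }e\in\KK_H\},\qquad \min\emptyset=+\infty .
\]
Since $D(H)\subset L^2$, we have $\nu_H>-1$. Define
\begin{equation}\label{palpha}
\alpha=\nu_H-\kappa,\qquad
p(\alpha)=\begin{cases}\infty,&\alpha\geq0,\\ n/|\alpha|,&\alpha<0,\end{cases}
\end{equation}
so that $p(\alpha)>2$ in all cases. Finally, put $\Pi=\one_{(0,\infty)}(H)$. By Proposition \ref{prop:spec}, this is the projection onto the continuous subspace of $H$.

\begin{theorem}[The sharp range]\label{thm:main}
Let $H$ be any realization of \eqref{LAa}, let $s\geq0$, and let $(q,p)\in\Lambda_s$. Then
\begin{equation}\label{Str}
\|e^{-itH}\Pi f\|_{L^q_tL^p_x(\R\times\R^n)}\leq C\|H^{s/2}\Pi f\|_{L^2}
\end{equation}
holds if and only if $p<p(\alpha)$. For $p\geq p(\alpha)$ it fails on every time interval. Moreover,
\begin{equation}\label{inh}
\Big\|\int_0^te^{-i(t-t')H}\Pi F(t')\,dt'\Big\|_{L^q_tL^p_x}\leq C\|F\|_{L^{\tilde q'}_tL^{\tilde p'}_x}
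\end{equation}
for all $(q,p),(\tilde q,\tilde p)\in\Lambda_0$ with $p,\tilde p<p(\alpha)$, the case $q=\tilde q=2$ being allowed. The constants depend on $n,\A,a$ and the exponents, but not on the realization.
\end{theorem}

\begin{remark}
For $(q,p)\in\Lambda_0$, the condition $p<p(\alpha)$ reads $2/q<1+\nu_H$. So the endpoint $q=2$ holds exactly when $\nu_H>0$. By Proposition \ref{prop:spec}, this means that $P+(\tau-\A_r)^2>0$ for all $\tau\in\R$ and that $H$ is the Friedrichs realization. Under \eqref{JZhyp}, that realization has $\nu_H=(\min\operatorname{spec}P)^{1/2}$. Thus Theorem \ref{thm:main} contains the estimates of both main theorems of \cite{JZ}, as well as the double endpoint left open there.
\end{remark}

\begin{remark}
Suppose that $\A_r=0$ and that $P$ is not strictly positive. Then $\nu_H=0$, or $\nu_H=-\sqrt\mu$ for an eigenvalue $\mu\in(0,1)$ of $P$. The value $0$ always occurs: separate variables, and take the Friedrichs condition in the modes with $\mu>0$ and any self-adjoint condition in the others. For these realizations all estimates in $\Lambda_0$ with $q>2$ hold, however negative $P$ is, and the endpoint fails. If $P$ has no eigenvalue in $(0,1)$, this is true of every realization.
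\end{remark}

The second result describes the threshold. The \emph{leading part} of $e\in\KK_H$ is the sum of the terms of \eqref{quasi} with $\re\zeta=\nu_H$. Let $\KK_H^0$ be the space of these leading parts.

\begin{theorem}[The threshold]\label{thm:weak}
Let $H$ be any realization of \eqref{LAa} with $p(\alpha)<\infty$. Let $s\geq0$ and $(q,p)\in\Lambda_s$, with $p=p(\alpha)$ and $q<\infty$. Then
\begin{equation}\label{weak}
\|e^{-itH}\Pi f\|_{L^q_tL^{p,\infty}_x(\R\times\R^n)}\leq C\|H^{s/2}\Pi f\|_{L^2}
\end{equation}
holds if and only if no element of $\KK^0_H$ contains a logarithm.
\end{theorem}

Both theorems come from a statement in which homogeneity plays no role. Consider
\begin{equation}\label{LAV}
\LL=(i\nabla+A(x))^2+V(x),\qquad |x||A|+|x|^2|\nabla A|+|x|^2|V|\leq M,
\end{equation}
where $A$ and $V$ are real, $A$ is locally Lipschitz away from $0$, and $M$ is arbitrary. Realizations and $\Pi$ are defined as before.

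\begin{theorem}[Bernstein inequalities imply Strichartz estimates]\label{thm:crit}
Let $H$ be any realization of \eqref{LAV}. Suppose that for some $2<p_0<\infty$,
\begin{equation}\label{Bern}
\|\one_{[\lambda,2\lambda]}(H)\|_{L^2\to L^{p_0}}\leq K\lambda^{\frac n2(\frac12-\frac1{p_0})}\qquad\text{for all }\lambda>0 .
\end{equation}
Then \eqref{Str} holds for $(q,p)\in\Lambda_s$, $s\geq0$, with $p<p_0$, and \eqref{inh} holds for all pairs in $\Lambda_0$ with $p,\tilde p<p_0$. The constants depend only on $n,M,K,p_0$ and the exponents. Conversely, \eqref{Str} for one pair $(q,p_0)\in\Lambda_s$ implies \eqref{Bern}.
\end{theorem}

We do not decide the case $p=p_0$ in Theorem \ref{thm:crit}. For \eqref{LAa} nothing is lost, because the set of valid $p_0$ turns out to be open.

The proof has three main points.
\begin{itemize}
\item The Bernstein inequality takes the place of positivity. It prevents a state of unit energy from concentrating at the origin. This is all that is needed to close a Carleman estimate and obtain local energy decay.
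\item The term $A\cdot\nabla$ is of long range. We remove its radial part by a different gauge transformation for each dyadic angular momentum $2^l$, starting at radius $2^l$. What remains is of short range on the relevant interval of radii, uniformly in $l$.
\item A realization is usually not scale invariant. However, all its dilates realize the same operator \eqref{LAa} and have the same $\nu_H$. One weighted estimate at the origin therefore gives \eqref{Bern} at all energies.
\end{itemize}

\subsection{Links to previous works}
The earlier results outside the strictly positive Friedrichs case that we know of concern special operators. For the Friedrichs realization of $-\Delta-\kappa^2|x|^{-2}$, Suzuki \cite{Su} proved the non-endpoint estimates, and Mizutani \cite{Mi} proved the weak type endpoint and the failure of the strong one. This is a case of $\nu_H=0$. For point interactions in $\R^3$, the estimates with $p<3$ are in \cite{DMSY}; one center corresponds to $\nu_H=-\frac12$. Non-Friedrichs conditions on the half-line are studied in \cite{HKT,GS}, and the Krein realization of the planar Aharonov--Bohm operator in \cite{DGZ}. We know of no earlier Strichartz estimate for \eqref{LAa} when it is unbounded from below.

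Several of our tools are borrowed. The Carleman estimate follows the spherical energy method of Cardoso and Vodev \cite{CV} and Datchev \cite{Da}, which goes back to Kato \cite{Ka}. The passage from local energy decay to Strichartz estimates is in the spirit of \cite{ST,MMT}. Square functions on the sphere and in time are also used to sum angular and spectral scales for the Dirac--Coulomb equation in \cite{DC}. The expansion at the origin is that of Kondrat'ev \cite{Ko}.

\subsection{Structure of the paper}
Section \ref{sec:loc} collects localization estimates. Sections \ref{sec:LE} and \ref{sec:unit} treat unit energy, and Section \ref{sec:crit} proves Theorem \ref{thm:crit}. In Section \ref{sec:origin} we return to \eqref{LAa} and study $D(H)$ near the origin. Theorems \ref{thm:main} and \ref{thm:weak} are proved in Sections \ref{sec:main} and \ref{sec:weak}.

\section{Localization and Littlewood--Paley theory}\label{sec:loc}

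In Sections \ref{sec:loc}--\ref{sec:unit}, $H$ is a realization of \eqref{LAV} that satisfies \eqref{Bern}. Constants depend on $H$ only through $M$, $K$ and $p_0$. We put $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$. If $\delta_\lambda f=f(\lambda\,\cdot)$, the \emph{dilates} $\lambda^{-2}\delta_\lambda^{-1}H\delta_\lambda$ satisfy the same hypotheses with the same constants.

\subsection{Spectral localization}
Let $B$ be a ball of radius $\rho$ with $0\notin4B$. Interior elliptic regularity gives
\begin{align}
\rho\|\nabla u\|_{L^2(B)}+\rho^2\|\nabla^2u\|_{L^2(B)}&\lesssim\|u\|_{L^2(2B)}+\rho^2\|\LL u\|_{L^2(2B)},\label{ell1}\\
\|u\|_{L^\infty(B)}&\lesssim\rho^{-n/2}\sum_{k=0}^n\rho^{2k}\|\LL^ku\|_{L^2(2B)}.\label{ell2}
\end{align}
The second bound follows by iterating the $W^{2,p}$ estimates and Sobolev embedding. So elements of $D(H)$ lie in $H^2(r>\varepsilon)$ for every $\varepsilon>0$. Conversely, an $H^2$ function that vanishes near $0$ lies in $D(H)$, by approximation. Hence $D(H)$ is preserved by smooth cutoffs that are constant near $0$.

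Tile $\R^n$ by unit cubes $Q$, and set $\|u\|_{X^p}=(\sum_Q\|u\|_{L^2(Q)}^p)^{1/p}$.

\begin{lemma}\label{lem:off}
Let $\psi\in C_c^\infty((0,\infty))$, $2\leq p<p_0$ and $N\geq0$. Then
\[
\|\one_Q\psi(H)\one_{Q'}\|_{L^2\to L^p}\lesssim(1+\operatorname{dist}(Q,Q'))^{-N}.
\]
\end{lemma}

\begin{proof}
By \eqref{Bern}, $\psi(H)$ maps $L^2$ to $L^{p_0}$. By H\"older's inequality it is therefore enough to treat $p=2$ and large $d=\operatorname{dist}(Q,Q')$.

Consider the annuli about the center of $Q$ with radii in $(d/8,d/4)$ and in $(d/2,3d/4)$. One of them misses $\{r\leq2\}$. Choose cutoffs $\theta_1,\dots,\theta_{N+1}$ that vary only in that annulus, equal $1$ on $Q$, vanish on $Q'$, and satisfy $\theta_{k+1}=1$ near $\operatorname{supp}\theta_k$ and $|\nabla\theta_k|+|\nabla^2\theta_k|\lesssim d^{-1}$. Let $R=(H-z)^{-1}$, with $z$ nonreal and bounded. Then
\[
\theta_kR\one_{Q'}=R[H,\theta_k]\,\theta_{k+1}R\one_{Q'} .
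\]
By \eqref{ell1} and duality, $\|R[H,\theta_k]\|\lesssim d^{-1}|\im z|^{-1}$. Hence $\|\one_QR\one_{Q'}\|\lesssim d^{-N}|\im z|^{-N-1}$, and the Helffer--Sj\"ostrand formula finishes the proof.
\end{proof}

It follows that $\psi(H)$ is bounded on every $X^p$. For $2\leq p<p_0$ it maps $X^p$ to $L^p$, and so, by duality, $L^{p'}$ to $L^{p'}\cap L^2$. For $u\in\ran\one_{[1/4,8]}(H)$, both $u$ and $Hu$ have the form $\psi(H)u$. Together with \eqref{ell1}, this gives for such $u$
\begin{gather}
\|u\|_{L^p}\lesssim\|u\|_{X^p},\qquad \|u\|_{L^p(r<1)}\lesssim\|\langle x\rangle^{-1}u\|_{L^2}\qquad(2\leq p<p_0),\label{loc1}\\
\big\||u|+|\nabla u|\big\|_{L^p(r>\varepsilon)}\lesssim_\varepsilon\|u\|_{X^p}\qquad(p=2,\,2^*).\label{loc2}
\end{gather}

\subsection{Square functions}
For $l\geq0$ put $\Omega_{\leq l}=\chi(2^{-l}\sqrt{-\Delta_S})$. Let $\Omega_0=\Omega_{\leq0}$, and $\Omega_l=\Omega_{\leq l}-\Omega_{\leq l-1}$ for $l\geq1$. We use the following standard facts; see \cite{DX}. The kernel of $\Omega_{\leq l}$ is real, and its derivatives of order $k$ are $O(2^{l(n-1+k)}(1+2^l|\hat x-\hat y|)^{-N})$ for every $N$. In particular these operators are uniformly bounded on $L^p(\Sp)$. Also, for $1<p<\infty$,
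\begin{equation}\label{LPS}
\Big\|\Big(\sum_l|\Omega_lf|^2\Big)^{1/2}\Big\|_{L^p(\Sp)}\sim\|f\|_{L^p(\Sp)},\qquad
\|\Omega_l\|_{L^2\to L^{2^*}}\lesssim2^{l(n-1)/n}.
\end{equation}
Since $\Omega_{\leq l}1=1$, the kernel bounds imply, for $\|b\|_{W^{1,\infty}(\Sp)}\leq1$,
\begin{equation}\label{comm}
\|[\Omega_{\leq l},b]\|_{L^2\to L^2}+\|b-\Omega_{\leq l}b\|_{\infty}\lesssim2^{-l},\qquad
\|\nabla_S\Omega_{\leq l}b\|_\infty+2^{-l}\|\nabla_S^2\Omega_{\leq l}b\|_\infty\lesssim1 .
\end{equation}

We write $E=i\partial_t$, so that $e^{-it\lambda}$ has \emph{time frequency} $\lambda$. Let $u_k$ be the pieces of $u(t,x)$ with time frequencies in the dyadic intervals $\pm[2^k,2^{k+1}]$. The Littlewood--Paley theorem for $L^p$-valued functions \cite[Chapter 5]{HNVW} and Minkowski's inequality give
\begin{equation}\label{LPt}
\|u\|_{L^q_tL^p_x}^2\lesssim\sum_k\|u_k\|^2_{L^q_tL^p_x},\qquad
\sum_k\|u_k\|^2_{L^{q'}_tL^{p'}_x}\lesssim\|u\|^2_{L^{q'}_tL^{p'}_x}\qquad(2\leq q,p<\infty).
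\end{equation}

\section{The local energy estimate}\label{sec:LE}

In this section and the next, functions of $(t,x)$ are regarded as functions of $r$ with values in $L^2(\R_t\times\Sp)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without subscript refer to that space, and a prime denotes $\partial_r$.

\subsection{A Carleman estimate}
Write $A=A_r\hat x+A_\perp$, and put
\[
D=\partial_r-iA_r,\qquad Z=r^{-1}\nabla_S-iA_\perp,\qquad c_n=(n-1)(n-3)/4 .
\]
With $\tilde V=V+c_nr^{-2}$ and $b=i(r^{-1}\nabla_SA_r-A_\perp'-r^{-1}A_\perp)$, we have
\[
r^{\frac{n-1}2}\LL\, r^{-\frac{n-1}2}=-D^2+Z^*Z+\tilde V,\qquad [D,Z]=-r^{-1}Z+b,\qquad |\tilde V|+|b|\lesssim r^{-2}.
\]
For large $\tau$ let $L=\tau^5$. Define a bounded nondecreasing weight by $\varphi(0)=0$ and $\varphi'(r)=\tau r^{-1/4}\chi(r/L)$.

\begin{lemma}\label{lem:Carl}
Let $0<\varepsilon<1$ and $\tau\geq\tau_0(n,M,\varepsilon)$. Suppose that $U\in L^2(\R;H^2(\R^n))$ vanishes for $r<\varepsilon$ and has time frequencies in $[\frac12,4]$. Put
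\[
v=e^\varphi r^{\frac{n-1}2}U,\qquad h=e^\varphi r^{\frac{n-1}2}(\LL-E)U,\qquad \sigma=\|v\|^2+\|Dv\|^2+\|Zv\|^2.
\]
Then, with an absolute constant $C$,
\begin{equation}\label{Carl}
\sup_{R\geq2L}\frac1R\int_0^R\sigma\,dr+\int_{2L}^\infty\|Zv\|^2\frac{dr}r\leq C\int_0^\infty|\langle h,Dv\rangle|\,dr .
\end{equation}
The same holds for time-independent $U\in H^2(\R^n)$ vanishing for $r<\varepsilon$, with $E=1$ and norms in $L^2(\Sp)$.
\end{lemma}

\begin{proof}
Let $W=(\varphi')^2-\varphi''$. Then $h=-D^2v+2\varphi'Dv-(E+W)v+Z^*Zv+\tilde Vv$. The function
\[
\FF=\|Dv\|^2+\langle(E+W)v,v\rangle-\|Zv\|^2
\]
belongs to $W^{1,1}(0,\infty)$ and vanishes near $0$. Differentiating, first for smooth $v$ and then by density, we find
\[
\FF'=4\varphi'\|Dv\|^2+W'\|v\|^2+\frac2r\|Zv\|^2+2\re\langle\tilde Vv-h,Dv\rangle-2\re\langle bv,Zv\rangle .
\]
Since $E\geq\frac12$ and $\varphi'\geq0$, there is $C_0=C_0(n,M)$ such that
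\[
(r\FF)'\geq\tfrac12\|Dv\|^2+\tfrac12\|Zv\|^2+\big(\tfrac12+(rW)'-C_0r^{-2}\big)\|v\|^2-2r|\langle h,Dv\rangle| .
\]
On $[\varepsilon,L]$ we have $(rW)'=\frac12\tau^2r^{-1/2}-\frac1{16}\tau r^{-5/4}\geq C_0r^{-2}$ when $\tau$ is large. On $[L,\infty)$ we have $|(rW)'|+C_0r^{-2}\lesssim\tau^{-1/2}$. So for large $\tau$,
\[
(r\FF)'\geq\tfrac14\sigma-2r|\langle h,Dv\rangle|\qquad(r>0).
\]
For $r\geq2L$ the weight is constant, and $\FF'\geq2r^{-1}\|Zv\|^2-C_1r^{-2}\sigma-2|\langle h,Dv\rangle|$.

Let $S<\infty$ be the supremum in \eqref{Carl}, and let $R\geq2L$. Summing over dyadic intervals gives $\int_R^\infty r^{-2}\sigma\,dr\leq4S/R$. The identity $\int_0^\infty(\min(r,R)\FF)'dr=0$, divided by $R$, now yields
\[
\frac1{4R}\int_0^R\sigma\,dr+2\int_R^\infty\|Zv\|^2\frac{dr}r\leq2\int_0^\infty|\langle h,Dv\rangle|\,dr+\frac{4C_1S}{R}.
\]
Taking the supremum over $R$ and absorbing the last term bounds $S$. The choice $R=2L$ then bounds the remaining integral.
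\end{proof}

We shall apply this to $\theta U$, where $\theta=1-\chi(r/\varepsilon)$ and $\varepsilon<\frac13$. Let $J$ denote the corresponding left side of \eqref{Carl}. Then
\begin{equation}\label{Jlow}
\|\one_{r>3\varepsilon}\langle x\rangle^{-1}U\|_{L^2}^2\lesssim\tau^5e^{-2\varphi(3\varepsilon)}J .
\end{equation}
Also $|Dv|\leq C_\varepsilon\tau e^\varphi r^{\frac{n-1}2}(|U|+|\nabla U|)$. So the contribution of $[\LL,\theta]U$ to the right side of \eqref{Carl} is at most
\begin{equation}\label{Jerr}
C_\varepsilon\tau e^{2\varphi(2\varepsilon)}\big\||U|+|\nabla U|\big\|^2_{L^2(\varepsilon<r<2\varepsilon)} .
\end{equation}
Note that $\varphi(3\varepsilon)-\varphi(2\varepsilon)=c_\varepsilon\tau$ with $c_\varepsilon>0$. Letting $\tau\to\infty$ in the time-independent case, we obtain a uniqueness theorem of Kato's type, which does not involve $H$ or \eqref{Bern}.

\begin{lemma}\label{lem:uniq}
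If $(\LL-1)\phi=0$ on $\R^n\setminus\{0\}$ and $\phi\in L^2(r>\varepsilon)$ for every $\varepsilon>0$, then $\phi=0$.
\end{lemma}

\subsection{Functions of unit energy}
We say that $U$ has \emph{unit energy} if it is a Schwartz function of $t$ with values in $\ran\one_{[1/4,8]}(H)$ and its time frequencies lie in $[\frac12,4]$. For such $U$, put $G=(H-E)U$ and
\begin{gather*}
\|G\|_\YY=\|G\|_{L^2_tL^2_x}+\|G\|_{L^1_tL^2_x+L^2_tL^{2_*}_x},\qquad \mathcal N=\|U\|_{L^\infty_tL^2_x}+\|G\|_\YY,\\
\QQ=\mathcal N\big(\mathcal N+\|U\|_{L^2_tX^{2^*}}\big)<\infty .
\end{gather*}
Minkowski's inequality and \eqref{LPS} give
\begin{equation}\label{Ysum}
\sum_j\|\one_{r\sim2^j}G\|_\YY^2+\sum_l\|\Omega_lG\|_\YY^2\lesssim\|G\|_\YY^2\leq\QQ .
\end{equation}
H\"older's inequality, \eqref{loc2} and \eqref{LPS} give
\begin{equation}\label{pair}
\iint_{r>\varepsilon}\Big(|G|\big(|U|+|\nabla U|\big)+\sum_l|\Omega_lG|\big(|\Omega_lU|+|\Omega_lU'|\big)\Big)dx\,dt\lesssim_\varepsilon\QQ .
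\end{equation}
We write $w=r^{\frac{n-1}2}U$ and $g=r^{\frac{n-1}2}G$. For any function $y$ we set $m[y]=\|y\|+\|y'\|+r^{-1}\|\nabla_Sy\|$.

\begin{proposition}[Local energy]\label{prop:LE}
If $U$ has unit energy, then
\[
\|\langle x\rangle^{-1}U\|^2_{L^2_{t,x}}+\sup_{R\geq1}\frac1R\int_1^Rm[w]^2dr+\int_1^\infty r^{-3}\|\nabla_Sw\|^2dr\lesssim\QQ .
\]
\end{proposition}

\begin{proof}
Fix $p\in(2,p_0)$. By \eqref{loc1} and H\"older's inequality,
\[
\|U\|_{L^2_{t,x}(r<3\varepsilon)}\lesssim\varepsilon^{\frac n2-\frac np}\|\langle x\rangle^{-1}U\|_{L^2_{t,x}} .
\]
We can therefore fix $\varepsilon$ so small that
\begin{equation}\label{noconc}
\|U\|_{L^2_{t,x}(r<3\varepsilon)}\leq\|\one_{r>3\varepsilon}\langle x\rangle^{-1}U\|_{L^2_{t,x}} .
\end{equation}
Apply Lemma \ref{lem:Carl} to $\theta U$. The term $\theta G$ contributes at most $C_{\varepsilon,\tau}\QQ$, by \eqref{pair}. Since $\LL U=EU+G$, estimate \eqref{ell1} bounds the norm in \eqref{Jerr} by $C_\varepsilon(\|U\|_{L^2_{t,x}(r<3\varepsilon)}+\|G\|_{L^2_{t,x}})$. Using \eqref{noconc} and \eqref{Jlow}, we get
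\[
J\leq C_{\varepsilon,\tau}\QQ+C_\varepsilon\tau^6e^{-2c_\varepsilon\tau}J .
\]
Fix $\tau$ large, so that $J\lesssim\QQ$. Now $L$, $\varphi$ and $\varphi'|_{[1,\infty)}$ are bounded by fixed constants. The proposition follows from \eqref{Jlow}, \eqref{noconc}, the definition of $J$, and $|A|\leq M/r$.
\end{proof}

\section{The Strichartz estimate at unit energy}\label{sec:unit}

The goal of this section is the following a priori bound.

\begin{proposition}\label{prop:unit}
If $U$ has unit energy, then
\[
\|U\|_{L^2_tX^{2^*}}\lesssim\|U\|_{L^\infty_tL^2_x}+\|(H-E)U\|_\YY .
\]
\end{proposition}

We use two known estimates for $\mathcal DF=\int_{-\infty}^te^{i(t-t')\Delta}F(t')\,dt'$:
\begin{equation}\label{free}
\begin{split}
\|\mathcal DF\|_{L^2_tL^{2^*}_x}&\lesssim\|F\|_{L^1_tL^2_x+L^2_tL^{2_*}_x},\\
\big\||\nabla|^{1/2}\mathcal DF\big\|_{L^2_tL^{2^*}_x}&\lesssim\sum_{j\in\mathbb Z}2^{j/2}\|F\|_{L^2_{t,x}(2^j<r<2^{j+1})}.
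\end{split}
\end{equation}
The first is due to Keel and Tao \cite{KT}. The second is the endpoint form, due to Ionescu and Kenig \cite{IK}, of an estimate of Ruiz and Vega; see \cite[(3.4)]{DFVV}.

Put
\begin{gather*}
\TT=-\partial_r^2-r^{-2}\Delta_S+c_nr^{-2}-E=r^{\frac{n-1}2}(-\Delta-E)r^{-\frac{n-1}2},\\
\str{y}=\|r^{-\frac{n-1}2}y\|_{L^2_tL^{2^*}_x},\qquad
\|k\|_B=\sum_{j\geq0}\Big(2^j\int_{2^j}^{2^{j+1}}\|k\|^2dr\Big)^{1/2}.
\end{gather*}

\begin{lemma}\label{lem:free}
Let $u=r^{-\frac{n-1}2}y$ be a Schwartz function of $t$ with values in $H^2(\R^n)$ and time frequencies in $[\frac12,4]$. If $\TT y=r^{\frac{n-1}2}F+k$, with $k$ supported in $r\geq1$, then $\str y\lesssim\|F\|_\YY+\|k\|_B$.
\end{lemma}

\begin{proof}
On the Fourier support of $\chi(4|\nabla|)u$, the symbol of $-\Delta-E$ has modulus at least $\frac14$. Plancherel's theorem and the Euclidean Bernstein inequality bound this part by $\|(-\Delta-E)u\|_{L^2_{t,x}}$. For the rest of $u$, use Duhamel's formula, \eqref{free}, and the boundedness of $(1-\chi(4|\nabla|))|\nabla|^{-1/2}$ on $L^{2^*}$.
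\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:unit}]
Let $j_0\geq2$ be a large integer, to be fixed in Step 2 in terms of $n$ and $M$. We shall prove
\begin{equation}\label{goal}
\str{\one_{r>2^{j_0}}w}^2\lesssim\QQ .
\end{equation}
Together with Proposition \ref{prop:LE}, this gives $\|U\|^2_{L^2_tX^{2^*}}\lesssim\mathcal N(\mathcal N+\|U\|_{L^2_tX^{2^*}})$, which implies the claim.

The rotation fields $\Gamma_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu$ commute with $\Omega_{\leq l}$. Since
$A_\perp\cdot\nabla=r^{-2}\sum_{\mu<\nu}(x_\mu A_\nu-x_\nu A_\mu)\Gamma_{\mu\nu}$, the equation for $w$ has the form
\begin{equation}\label{weq}
\TT w+2iA_rw'+r^{-2}\sum_{\mu<\nu}b_{\mu\nu}\Gamma_{\mu\nu}w+r^{-2}b_0w=g .
\end{equation}
Here $b_0$ is bounded, while $rA_r$ and $b_{\mu\nu}$ are bounded in $W^{1,\infty}(\Sp)$ uniformly in $r$. Define
\[
\chi_j(r)=\chi(2^{-j}r)-\chi(2^{1-j}r),\qquad y_j=(1-\Omega_{\leq j-j_0})w,\qquad w_l=\Omega_lw,\qquad \eta_l=\sum_{j=l+j_0}^{5(l+j_0)}\chi_j .
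\]
For $r>2^{j_0}$ we then have
\begin{equation}\label{split}
w=\sum_{j\geq j_0}\chi_jy_j+\sum_{l\geq0}\eta_lw_l+\sum_{l\geq0}\ \sum_{j>5(l+j_0)}\chi_jw_l .
\end{equation}
We estimate the three sums in turn.

\medskip
\noindent{\bf Step 1: angular momentum at least comparable to the radius.}
Apply $1-\Omega_{\leq j-j_0}$ to \eqref{weq} and use \eqref{comm}. For $2^{j-2}\leq r\leq2^{j+2}$ we obtain
\begin{equation}\label{yeq}
\|\TT y_j-(1-\Omega_{\leq j-j_0})g\|\lesssim2^{-j}m[y_j]+4^{-j}m[w].
\end{equation}
On the same interval $\|y_j\|\lesssim r^{-1}\|\nabla_Sw\|$. Caccioppoli's inequality for \eqref{yeq} and Proposition \ref{prop:LE} give
\begin{equation}\label{dj}
d_j^2:=2^{-j}\int_{2^{j-1}}^{2^{j+1}}m[y_j]^2dr\lesssim\int_{2^{j-2}}^{2^{j+2}}\big(r^{-3}\|\nabla_Sw\|^2+\|g\|^2\big)dr+4^{-j}\QQ,
\qquad\sum_jd_j^2\lesssim\QQ .
\end{equation}
By \eqref{yeq}, $\TT(\chi_jy_j)=\chi_j(1-\Omega_{\leq j-j_0})g+k$ with $\|k\|_B\lesssim d_j+2^{-j}\QQ^{1/2}$. The supports of the $\chi_j$ have bounded overlap. So Lemma \ref{lem:free} and \eqref{Ysum} yield
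\[
\Big\|\sum_j\chi_jy_j\Big\|_{\mathrm{Str}}^2\lesssim\sum_j\str{\chi_jy_j}^2\lesssim\QQ .
\]

\noindent{\bf Step 2: intermediate angular momentum.}
For $r\geq2^l$ put
\[
a_l=\Omega_{\leq l}A_r,\qquad \Phi_l(r,\hat x)=\int_{2^l}^ra_l(\rho,\hat x)\,d\rho,\qquad v_l=e^{-i\Phi_l}w_l .
\]
The phase is real. By \eqref{comm}, $|\nabla_S\Phi_l|+2^{-l}|\nabla_S^2\Phi_l|\lesssim\log(2^{-l}r)$. We compute
\[
e^{i\Phi_l}\TT v_l=\TT w_l+2ia_lw_l'+(ia_l'+a_l^2)w_l+r^{-2}\big(2i\nabla_S\Phi_l\cdot\nabla_S+i\Delta_S\Phi_l+|\nabla_S\Phi_l|^2\big)w_l,
\]
and substitute $\TT w_l=\Omega_l\TT w$ from \eqref{weq}. By \eqref{comm}, the first order terms satisfy
\begin{align*}
\|\Omega_l(A_rw')-a_lw_l'\|&\lesssim2^{-l}r^{-1}m[w],\\
r^{-2}\|\Omega_l(b_{\mu\nu}\Gamma_{\mu\nu}w)\|&\lesssim2^lr^{-2}\|w_l\|+2^{-l}r^{-1}m[w].
\end{align*}
Let $\omega_l(r)=2^{l/2}r^{-3/2}$. Then $\int_{2^l}^\infty\omega_l\,dr=2$ and $2^lr^{-2}(1+\log(2^{-l}r))^2\lesssim\omega_l$. Since also $r^{-2}\leq2^{-l}r^{-1}$, we arrive at
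\begin{equation}\label{veq}
\TT v_l=e^{-i\Phi_l}\Omega_lg+k_l,\qquad \|k_l\|\lesssim\omega_l\|v_l\|+2^{-l}r^{-1}m[w].
\end{equation}

Next we bound $v_l$ on $I_l=[2^{l+j_0-2},2^{5(l+j_0)+1}]$, which contains the support of $\eta_l$. We have
\[
\|\nabla_Sv_l\|^2\leq\big(2^{l+1}+C\log(2^{-l}r)\big)^2\|v_l\|^2\leq C_22^lr\|v_l\|^2,\qquad C_2=C_2(n,M).
\]
Fix $j_0$ so that $C_22^{2-j_0}\leq\frac14$. Then, on $I_l$,
\[
\FF_l:=\|v_l'\|^2+\langle Ev_l,v_l\rangle-r^{-2}\|\nabla_Sv_l\|^2\sim\|v_l'\|^2+\|v_l\|^2 .
\]
The derivative is $\FF_l'=2r^{-3}\|\nabla_Sv_l\|^2+2\re\langle c_nr^{-2}v_l-\TT v_l,v_l'\rangle$. Moreover $|v_l'|\lesssim|w_l'|+|w_l|$ pointwise. So \eqref{veq} gives
\[
|\FF_l'|\lesssim\omega_l\FF_l+2^{-l}r^{-1}m[w]^2+\big\langle|\Omega_lg|,|w_l|+|w_l'|\big\rangle .
\]
The interval $I_l$ consists of $O(l+1)$ dyadic intervals. By Gronwall's inequality and Proposition \ref{prop:LE},
\[
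N_l^2:=\sup_{I_l}\FF_l\lesssim\inf_{I_l}\FF_l+(l+1)2^{-l}\QQ+\int_{I_l}\big\langle|\Omega_lg|,|w_l|+|w_l'|\big\rangle\,dr .
\]
For $l\geq2$ and $j=l+j_0-2$, we have $w_l=\Omega_ly_j$ and $[2^j,2^{j+1}]\subset I_l$. Hence $\inf_{I_l}\FF_l\lesssim d_j^2$. For $l=0,1$ the infimum is $O(\QQ)$, by Proposition \ref{prop:LE}. Thus \eqref{dj} and \eqref{pair} give $\sum_lN_l^2\lesssim\QQ$.

Now write
\[
\TT(\eta_lv_l)=\eta_le^{-i\Phi_l}\Omega_lg+\big(\eta_lk_l-2\eta_l'v_l'-\eta_l''v_l\big).
\]
The derivatives of $\eta_l$ are supported in two dyadic intervals, on which $|\eta_l'|+|\eta_l''|\lesssim r^{-1}$. So the $B$ norm of the bracket is at most a constant times
\[
\sum_{j\geq l}2^{(l-j)/2}N_l+(l+1)2^{-l}\QQ^{1/2}+N_l .
\]
The function $\eta_lw_l$ has the angular frequencies of $\Omega_l$ and the same modulus as $\eta_lv_l$. By \eqref{LPS}, Minkowski's inequality, Lemma \ref{lem:free} and \eqref{Ysum},
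\[
\Big\|\sum_l\eta_lw_l\Big\|_{\mathrm{Str}}^2\lesssim\sum_l\str{\eta_lv_l}^2\lesssim\QQ .
\]

\noindent{\bf Step 3: small angular momentum.}
Use the second bound in \eqref{LPS}, the one-dimensional Sobolev inequality in $r$, and Proposition \ref{prop:LE}. They give
\[
\str{\chi_jw_l}\lesssim2^{(l-j)\frac{n-1}n}\Big(\int_{2^{j-1}}^{2^{j+1}}m[w]^2dr\Big)^{1/2}\lesssim2^{(l-j)\frac{n-1}n+\frac j2}\QQ^{1/2}.
\]
Since $\frac{n-1}n\geq\frac23$, the sum over $l<j/5$ is $O(2^{-j/30}\QQ^{1/2})$, which is summable in $j$. This bounds the last sum in \eqref{split} and proves \eqref{goal}.
\end{proof}

\section{The proof of Theorem \ref{thm:crit}}\label{sec:crit}

Let $\EE$ be the space of $f\in L^2$ whose spectral support for $H$ is a compact subset of $(0,\infty)$. It suffices to prove \eqref{Str} on $\EE$. Fix a Schwartz function $\beta$ with $\beta(0)=1$ and Fourier support in $[-\frac14,\frac14]$.

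\subsection{Homogeneous Strichartz estimates}
Let $f\in\ran\one_{[1,2]}(H)$ and $T\geq1$. The function $U=\beta(t/T)e^{-itH}f$ has unit energy. Also $(H-E)U=-iT^{-1}\beta'(t/T)e^{-itH}f$ has $\YY$ norm $O(\|f\|_{L^2})$. Apply Proposition \ref{prop:unit} and let $T\to\infty$. This bounds $e^{-itH}f$ in $L^2_tX^{2^*}$.

Interpolating with the trivial bound in $L^\infty_tX^2$, and using $X^{p_1}\subset X^{p}$ for $p_1\leq p$, we get
\begin{equation}\label{unitX}
\|e^{-itH}f\|_{L^q_tX^p}\lesssim\|f\|_{L^2},\qquad (q,p)\in\Lambda_s,\quad s\geq0 .
\end{equation}
For $p<p_0$, \eqref{loc1} allows us to replace $X^p$ by $L^p$.

Now let $f\in\EE$ and $f_k=\one_{[2^k,2^{k+1})}(H)f$. Applying the last estimate to the dilates of $H$ gives
\[
\|e^{-itH}f_k\|_{L^q_tL^p_x}\lesssim2^{ks/2}\|f_k\|_{L^2}.
\]
The time frequencies of $e^{-itH}f_k$ lie in $[2^k,2^{k+1}]$. So \eqref{LPt} proves \eqref{Str} for $q<\infty$.

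For $q=\infty$, estimate \eqref{Str} is the Sobolev inequality
\begin{equation}\label{Sob}
\|f\|_{L^p}\lesssim\|H^{s/2}f\|_{L^2},\qquad f\in\EE,\quad s=\tfrac n2-\tfrac np,\quad 2<p<p_0 .
\end{equation}
To prove it, consider the map $(g_k)\mapsto\sum_k\one_{[2^k,2^{k+1})}(H)g_k$. It is bounded from $\ell^1(L^2)$ to $L^2$. By \eqref{Bern} it is also bounded from $\ell^1(L^2)$ with weight $2^{\frac{kn}2(\frac12-\frac1{p_0})}$ to $L^{p_0}$. Real interpolation with second index $2$ and the inclusion $L^{p,2}\subset L^p$ give \eqref{Sob}.

\subsection{Inhomogeneous Strichartz estimates}
If $(q,\tilde q)\neq(2,2)$, then \eqref{inh} follows from the homogeneous estimates and the Christ--Kiselev lemma \cite{CK}.

Let $q=\tilde q=2$, so that $p_0>2^*$. By the homogeneous endpoint estimate and its dual, it suffices to bound
\[
u(t)=\int_{-\infty}^te^{-i(t-t')H}\Pi F(t')\,dt',
\]
and we already know that $\|u\|_{L^\infty_tL^2_x}\lesssim\|F\|_{L^2_tL^{2_*}_x}$. By density, we may take $F$ to be a Schwartz function of $t$ with values in $L^2\cap L^{2_*}$, whose time frequencies form a compact set that avoids $0$ and the points $\pm2^k$. Since $u=-i\lim_{\epsilon\downarrow0}(H-E-i\epsilon)^{-1}\Pi F$, the time frequencies of $u$ lie in the same set. By \eqref{LPt} and dilation, we may assume that this set lies in $[1,2]$ or in $[-2,-1]$.

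In the first case choose $\psi\in C_c^\infty((\frac14,8))$ equal to $1$ on $[\frac12,4]$. In the second case take $\psi=0$. Then $\lambda|1-\psi(\lambda)|\lesssim|\lambda-\lambda'|$ for all $\lambda>0$ and all time frequencies $\lambda'$ of $F$. Plancherel's theorem in $t$, \eqref{Sob} with $s=1$, and its dual give
\[
\|(1-\psi(H))u\|_{L^2_tL^{2^*}_x}\lesssim\|H^{1/2}(1-\psi(H))u\|_{L^2_{t,x}}\lesssim\|H^{-1/2}\Pi F\|_{L^2_{t,x}}\lesssim\|F\|_{L^2_tL^{2_*}_x}.
\]
For the other part, $U=\beta(t/T)\psi(H)u$ has unit energy, and
\[
(H-E)U=-i\beta(t/T)\psi(H)F-iT^{-1}\beta'(t/T)\psi(H)u .
\]
As $\psi(H)$ maps $L^{2_*}$ to $L^{2_*}\cap L^2$, the right side has $\YY$ norm $O(\|F\|_{L^2_tL^{2_*}_x})$. Apply Proposition \ref{prop:unit} and \eqref{loc1}, and let $T\to\infty$. This completes the proof of \eqref{inh}.

\subsection{The converse}
Choose a Schwartz function $h$ with $\int h(t)e^{-it\mu}dt=1$ for $\mu\in[1,2]$. If $f\in\ran\one_{[\lambda,2\lambda]}(H)$, then $f=\int\lambda h(\lambda t)e^{-itH}f\,dt$. So \eqref{Str} for $(q,p_0)$ gives $\|f\|_{L^{p_0}}\lesssim\lambda^{1/q+s/2}\|f\|_{L^2}$, which is \eqref{Bern}. \qed

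\section{The expansion at the origin and the Bernstein inequalities}\label{sec:origin}

From now on $\LL=\LL_{\A,a}$, and $H$ is any realization. This operator satisfies \eqref{LAV}, so \eqref{ell1}, \eqref{ell2} and Lemma \ref{lem:uniq} apply. Let $D_{\max}=\{u\in L^2:\LL u\in L^2\}$, where $\LL u$ is computed on $\R^n\setminus\{0\}$. Put
\[
\|u\|_{(\gamma)}=\|r^{-\gamma-1}u\|_{L^2(r<1)},\qquad \ord u=\sup\{\gamma:\|u\|_{(\gamma)}<\infty\},\qquad [u]=\|u\|_{L^2(r<3)} .
\]

We need an elementary fact. Let $e\neq0$ be a sum \eqref{quasi} whose exponents all have real part $\nu$. Then, as $\rho\to0$,
\begin{equation}\label{fact}
\begin{gathered}
\rho^{-\nu-1}\|e\|_{L^2(\rho<r<2\rho)}\ \text{ stays away from }0,\\
\text{and it is bounded only if $e$ contains no logarithm.}
\end{gathered}
\end{equation}
Indeed, the maps $e\mapsto\rho^{\kappa-\nu}e(\rho\,\cdot)$ form a group acting on a finite-dimensional space, and its generator has imaginary spectrum. So \eqref{fact} follows from the Jordan form. In particular, for $e\in\KK$, the norm $\|e\|_{(\gamma)}$ is finite exactly when all exponents of $e$ have real part larger than $\gamma$.

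\subsection{The expansion}
A computation gives $\LL(r^{\zeta-\kappa}\psi)=r^{\zeta-\kappa-2}P(\zeta)\psi$. In a vertical strip, $P(\zeta)$ differs from $-\Delta_S+(\im\zeta)^2$ by a fixed first order operator and a multiplication operator of size $O(1+|\zeta|)$. By a Neumann series, $P(\zeta)$ is invertible there for large $|\im\zeta|$, with $\|P(\zeta)^{-1}\|_{L^2\to L^2}\lesssim|\zeta|^{-2}$. By the analytic Fredholm theorem, $P(\zeta)^{-1}$ has finitely many poles in each strip, with principal parts of finite rank.

\begin{lemma}\label{lem:exp}
Suppose that $\gamma>-1$ is not the real part of a root. Let $u\in D_{\max}$ with $\|\LL u\|_{(\gamma-2)}<\infty$. Then there is a unique $e\in\KK$ with exponents in $-1<\re\zeta<\gamma$ and $\|u-e\|_{(\gamma)}<\infty$. It lies in a finite-dimensional space that depends only on $\LL$ and $\gamma$, and
\[
\|e\|_{L^2(r<1)}+\|u-e\|_{(\gamma)}\leq C(\LL,\gamma)\big([u]+[\LL u]+\|\LL u\|_{(\gamma-2)}\big).
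\]
\end{lemma}

\begin{proof}
We follow \cite{Ko}. Put $y=r^\kappa\chi(r)u$ and $h=r^{\kappa+2}\LL(\chi(r)u)$, and let $\hat y(\zeta)=\int_0^\infty r^{-\zeta}y\,\frac{dr}r$ denote the Mellin transform. By \eqref{ell1}, the right side of the asserted inequality controls $\|r^{-\gamma}h\|_{L^2(\frac{dr}rd\hat x)}$. Hence $\hat h$ is holomorphic for $\re\zeta<\gamma$, with $L^2$ bounds on vertical lines up to $\re\zeta=\gamma$.

By \eqref{ell1} again, $r\nabla u$ and $r^2\nabla^2u$ are square integrable near $0$. So $P(\zeta)\hat y=\hat h$ for $\re\zeta<-1$. Write the inversion formula for $y$ on a line in this half-plane that is free of roots, and move the line to $\re\zeta=\gamma$. Plancherel's theorem bounds the new integral in the required norm. The residues of $r^{\zeta-\kappa}P(\zeta)^{-1}\hat h(\zeta)$ have the form \eqref{quasi}, lie in a fixed finite-dimensional space, and depend boundedly on $h$. They are annihilated by $\LL$ because $\hat h$ is holomorphic. Their contribution is $e$.

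Since $u$ and $u-e$ are square integrable near $0$, the exponents of $e$ have real part larger than $-1$. Uniqueness follows from \eqref{fact}.
\end{proof}

Choose $\delta\in(0,1)$ so that no root has real part in $(-1,-1+\delta]$. Lemma \ref{lem:exp} gives
\begin{equation}\label{gap}
\|u\|_{(-1+\delta)}\lesssim[u]+[\LL u],\qquad u\in D_{\max}.
\end{equation}

\begin{lemma}\label{lem:ord}
\begin{enumerate}
\item[(i)] If $u,v\in D_{\max}$ and $\ord u+\ord v>0$, then $\langle\LL u,v\rangle_{L^2}=\langle u,\LL v\rangle_{L^2}$.
\item[(ii)] If $u\in D(H)$ and $\gamma>1-\delta$ in Lemma \ref{lem:exp}, then $e\in\KK_H$.
\item[(iii)] If $u\in D(H)$, then $\ord u\geq\min(\nu_H,\ord(Hu)+2)$. In particular, $\ord u\geq\nu_H$ for $u\in\EE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The identity holds with $u$ replaced by $(1-\chi(r/\rho))u$. By \eqref{ell1}, the commutator term is at most
\[
C\big(\rho^{-2}\|u\|_{L^2(r\sim\rho)}+\|\LL u\|_{L^2(r\sim\rho)}\big)\|v\|_{L^2(r\sim\rho)} .
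\]
This tends to $0$ with $\rho$, because $\|u\|_{L^2(r\sim\rho)}\lesssim\rho^{\gamma+1}$ for $\gamma<\ord u$, and likewise for $v$.

(ii) The function $u-\chi e$ belongs to $D_{\max}$ and has order larger than $1-\delta$. By (i) and \eqref{gap}, it lies in $D(H^*)=D(H)$. Hence so does $\chi e$.

(iii) We have $\ord(Hu)\geq-1$. Apply (ii) with $\gamma$ increasing to $\ord(Hu)+2$. The last claim follows by iteration, since $H\EE\subset\EE$.
\end{proof}

\subsection{Bernstein inequalities}
Call $\gamma$ \emph{generic} if none of $\gamma,\gamma-2,\gamma-4,\dots$ is the real part of a root. Let $\gamma<\nu_H$ be generic and $u\in\EE$. By Lemma \ref{lem:ord}(iii), the term $e$ vanishes whenever Lemma \ref{lem:exp} is applied to $H^ku$ with $\gamma-2k$ in place of $\gamma$. Iterating until $\gamma-2k\leq-1$, we obtain
\begin{equation}\label{Rellich}
\|u\|_{(\gamma)}\leq C\sum_{k=0}^N[H^ku],\qquad u\in\EE .
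\end{equation}
Here $C$ and $N$ depend on $\LL$ and $\gamma$, but not on $H$.

\begin{proposition}[Bernstein inequalities]\label{prop:Bern}
If $2<p_0<p(\alpha)$, then \eqref{Bern} holds, with $K$ depending only on $\LL$ and $p_0$.
\end{proposition}

\begin{proof}
The assumption means that $\kappa-n/p_0<\nu_H$. Choose a generic $\gamma>\kappa-n/p_0$ such that no root has real part in $(\kappa-n/p_0,\gamma]$. Then $\gamma<\nu_H$.

Let $u\in\ran\one_{[1,2]}(H)$. For small dyadic $\rho$, \eqref{ell2} and \eqref{Rellich} give
\[
\|u\|_{L^{p_0}(r\sim\rho)}\lesssim\rho^{\frac n{p_0}-\frac n2+\gamma+1}\sum_{k=0}^n\|H^ku\|_{(\gamma)}\lesssim\rho^{\frac n{p_0}-\kappa+\gamma}\|u\|_{L^2},
\]
and the right side is summable in $\rho$. Away from the origin, \eqref{ell2} bounds $u$ in $L^2\cap L^\infty$. This proves \eqref{Bern} for $\lambda=1$.

Every dilate of $H$ is a realization of the same $\LL$. It has the same $\nu_H$, since dilation does not change the exponents in \eqref{quasi}. So the bound holds for all dilates with the same constant, and this is \eqref{Bern}.
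\end{proof}

\subsection{The leading singularity}
Assume that $\nu=\nu_H$ is finite. Fix a generic $\gamma\in(\nu,\nu+1)$ such that no root has real part in $(\nu,\gamma]$. Let $\mathcal Z$ be the weighted $L^2$ space with norm $\|f\|_{L^2}+\|f\|_{(\gamma-2)}$, and let
\[
D_{\mathcal Z}=\{u\in D(H):Hu\in\mathcal Z\}.
\]
By Lemma \ref{lem:ord}(iii), the elements of $D_{\mathcal Z}$ have order at least $\nu$, and $\EE\subset D_{\mathcal Z}\subset\mathcal Z$.

For $u\in D_{\mathcal Z}$, let $\ell(u)$ be the function $e$ of Lemma \ref{lem:exp} for this $\gamma$. Then $\ell(u)\in\KK_H^0$. This follows from Lemma \ref{lem:ord}(ii), applied with $\gamma$ if $\gamma>1-\delta$, and with a number in $(1-\delta,1)$ otherwise. For $e\in\KK_H$, the function $\chi e$ lies in $D_{\mathcal Z}$, and $\ell(\chi e)$ is the leading part of $e$. Thus $\KK_H^0=\ell(D_{\mathcal Z})$, and this space is nonzero and finite-dimensional.

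The next result shows that every leading singularity is already present at positive energy.

\begin{proposition}\label{prop:onto}
$\ell(\EE)=\KK_H^0$.
\end{proposition}

\begin{proof}
Let $\mu$ be a linear functional on $\KK_H^0$ that vanishes on $\ell(\EE)$. Take $\psi\in C_c^\infty((0,\infty))$ equal to $1$ near $1$, and put $T=(H-1)^{-1}(1-\psi(H))$. Both $T$ and $HT$ are bounded on $L^2$.

Let $f\in\mathcal Z$. Then $HTf=Tf+f-\psi(H)f$, so Lemma \ref{lem:ord}(iii) gives $\ord Tf\geq\min(\nu,\ord Tf+2)$. Hence $\ord Tf\geq\nu$ and $HTf\in\mathcal Z$. By the closed graph theorem, $HT$ is bounded on $\mathcal Z$. By Lemma \ref{lem:exp}, $f\mapsto\mu(\ell(Tf))$ is therefore a bounded functional on $\mathcal Z$. It has the form $\int f\bar\phi\,dx$, with $\phi\in L^2(r>\varepsilon)$ for every $\varepsilon>0$.

For $u\in D_{\mathcal Z}$ we have $T(H-1)u=u-\psi(H)u$ and $\psi(H)u\in\EE$. Consequently
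\[
\mu(\ell(u))=\int(H-1)u\ \bar\phi\,dx .
\]
The left side vanishes for $u\in C_c^\infty(\R^n\setminus\{0\})$, so $(\LL-1)\phi=0$. By Lemma \ref{lem:uniq}, $\phi=0$. Hence $\mu$ vanishes on $\ell(D_{\mathcal Z})=\KK_H^0$.
\end{proof}

We also record the two facts quoted in the introduction.

\begin{proposition}\label{prop:spec}
\begin{enumerate}
\item[(i)] $\Pi$ is the projection onto the continuous subspace of $H$.
\item[(ii)] $\nu_H>0$ if and only if $P+(\tau-\A_r)^2>0$ for all real $\tau$ and $H$ is the Friedrichs realization. In this case $\nu_H$ is the least positive real part of a root.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Lemma \ref{lem:uniq} and dilation exclude positive eigenvalues. By \eqref{gap} and \eqref{ell1}, $\one_{r<R}(H-i)^{-1}$ is compact for every $R$. A singular Weyl sequence can therefore be cut off to $r>R$, where $\LL\geq-\|a\|_\infty R^{-2}$. So the negative spectrum is discrete, and (i) follows.

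(ii) Note that $P(i\tau)=P+(\tau-\A_r)^2$. Its lowest eigenvalue is continuous in $\tau$ and tends to $+\infty$ as $|\tau|\to\infty$. Suppose that it is always positive. The Mellin transform gives $\langle\LL u,u\rangle_{L^2}\geq c\|u/r\|_{L^2}^2$ on test functions. So the Friedrichs realization $H_F$ exists, and $\|u\|_{(0)}<\infty$ on $D(H_F)$. By \eqref{fact}, all exponents in $\KK_{H_F}$ have positive real part. By Lemma \ref{lem:ord}(i), every $e\in\KK$ of positive order lies in $\KK_{H_F}$. This identifies $\nu_{H_F}$.

Conversely, let $\nu_H>0$. By Lemma \ref{lem:ord}(iii), all elements of $D(H)$ have positive order. An imaginary root would give $e\in\KK$ of order $0$, and Lemma \ref{lem:ord}(i) would put $e$ in $\KK_H$, which is impossible. Hence $P(i\tau)>0$ for all $\tau$. Lemma \ref{lem:ord}(i) now gives $H_F\subset H$, so $H=H_F$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

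Let $p,\tilde p<p(\alpha)$, and choose $p_0$ with $\max(p,\tilde p)<p_0<p(\alpha)$. As $H$ varies, $p(\alpha)$ takes finitely many values, so this choice can be made independently of $H$. Proposition \ref{prop:Bern} and Theorem \ref{thm:crit} give \eqref{Str} and \eqref{inh}, with constants independent of $H$.

Now let $p\geq p(\alpha)$, and suppose that \eqref{Str} holds on some time interval $I$. Given $u\in\EE$, choose $h\in C_c^\infty(I)$ such that $\tilde h(\lambda)=\int h(t)e^{-it\lambda}dt$ has no zero on the spectral support of $u$. A nonnegative bump with small support will do. Then
\begin{equation}\label{repr}
u=\int h(t)e^{-itH}\tilde h(H)^{-1}u\,dt .
\end{equation}
Thus $u\in L^p\cap L^2\subset L^{p(\alpha)}$. Since $\frac n2-\frac n{p(\alpha)}=\nu_H+1$, H\"older's inequality gives
\begin{equation}\label{shell}
\rho^{-\nu_H-1}\|u\|_{L^2(\rho<r<2\rho)}\lesssim\|u\|_{L^{p(\alpha)}(\rho<r<2\rho)}\to0\qquad(\rho\to0).
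\end{equation}
The left side also tends to $0$ for $u-\ell(u)$, whose order exceeds $\nu_H$. By \eqref{fact}, $\ell(u)=0$. As $u\in\EE$ was arbitrary and $\KK_H^0\neq0$, this contradicts Proposition \ref{prop:onto}. \qed

\section{The proof of Theorem \ref{thm:weak}}\label{sec:weak}

Here $p=p(\alpha)$, so $n/p=\kappa-\nu_H$. We keep the number $\gamma$ and the map $\ell$ from Section \ref{sec:origin}.

Suppose that \eqref{weak} holds. Then \eqref{repr} gives $\EE\subset L^{p,\infty}$. Since $p>2$, the left side of \eqref{shell} is bounded for each $u\in\EE$. By \eqref{fact}, $\ell(u)$ contains no logarithm. By Proposition \ref{prop:onto}, neither does any element of $\KK_H^0$.

Conversely, suppose that no element of $\KK_H^0$ contains a logarithm. The same is then true for every dilate of $H$. All the corresponding leading parts lie in the finite-dimensional space of solutions $\sum_{\re\zeta=\nu_H}r^{\zeta-\kappa}\psi_\zeta$. By \eqref{ell2}, $|e|_*=\sup_xr^{n/p}|e(x)|$ is a norm on this space. It scales like the $L^p$ norm.

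By Proposition \ref{prop:Bern}, \eqref{Bern} holds for some $p_0>2$. So \eqref{unitX} and the $X^p$ bounds for $\psi(H)$ are available. Let $u\in\ran\one_{[1,2]}(H)$. Then $[H^ku]\lesssim_k\|u\|_{X^p}$. Lemma \ref{lem:exp} and \eqref{Rellich}, the latter with $\gamma-2$, give
\[
|\ell(u)|_*+\|u-\ell(u)\|_{(\gamma)}+\sum_{k=1}^n\|H^ku\|_{(\gamma-2)}\lesssim\|u\|_{X^p}.
\]
Since $\LL\ell(u)=0$, estimate \eqref{ell2} yields $|u-\ell(u)|\lesssim r^{\gamma-\kappa}\|u\|_{X^p}$ near $0$. Here $\gamma-\kappa>-n/p$. Using \eqref{ell2} away from the origin as well, we obtain
\begin{equation}\label{twoterm}
|\ell(u)|_*+\|u-\chi(r)\ell(u)\|_{L^p}\lesssim\|u\|_{X^p},
\end{equation}
uniformly over the dilates of $H$.

Let $f\in\EE$, and put $f_k=\one_{[2^k,2^{k+1})}(H)f$ and $u_k=e^{-itH}f_k$. By splitting $f$ in two, we may assume that only one parity of $k$ occurs. Write
\[
u_k=\chi(2^{k/2}r)e_k(t)+z_k,\qquad e_k(t)=\ell(u_k(t)).
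\]
By \eqref{twoterm}, \eqref{unitX} and dilation,
\[
\big\||e_k|_*\big\|_{L^q_t}+\|z_k\|_{L^q_tL^p_x}\lesssim2^{ks/2}\|f_k\|_{L^2}.
\]
Both $e_k$ and $z_k$ have time frequencies in $[2^k,2^{k+1}]$. Set $e=\sum_ke_k$. Then \eqref{LPt} and its scalar version give
\[
\big\||e|_*\big\|_{L^q_t}+\Big\|\sum_kz_k\Big\|_{L^q_tL^p_x}\lesssim\|H^{s/2}f\|_{L^2}.
\]
Because only one parity occurs, each partial sum $\sum_{k\leq k_0}e_k$ is the convolution of $e$ in time with an $L^1$-normalized dilate of a fixed Schwartz function. The sequence $k\mapsto\chi(2^{k/2}r)$ is monotone. So summation by parts gives
\[
\Big|\sum_k\chi(2^{k/2}r)e_k(t)(x)\Big|\lesssim r^{-n/p}\,\mathcal M(|e|_*)(t),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\R$. Since $r^{-n/p}\in L^{p,\infty}(\R^n)$ and $\mathcal M$ is bounded on $L^q(\R)$, estimate \eqref{weak} follows. \qed

\end{document}
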